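\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,mathtools}
\usepackage{tikz-cd}
\usepackage{url}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\bN}{\mathbb{N}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\hDR}{\widehat{\mathrm{DR}_t}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tot}{\mathrm{tot}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}

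\title{A short proof of the higher Hodge Feigin--Tsygan theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Yeung identifies the Hodge completion of the extended noncommutative de Rham complex of a cofibrant dg category with the periodic cyclic complex, after reduction, and identifies the positive steps of its Hodge filtration with shifts of the negative cyclic complex. We give a short proof in the same generality. Differentiation with respect to the extra variable $t$ commutes with all the differentials, and its powers map the positive Hodge graded pieces quasi-isomorphically to the $X$-complex. The Feigin--Tsygan theorem, which is the statement in Hodge degree zero, is proved along the way.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $A$ be a dg algebra over a field $k$ of characteristic zero, with differential $\partial$, and let $(\Omega^*(A),d)$ be its algebra of noncommutative forms \cite{CQ95a}. Ginzburg and Schedler \cite{GS12} adjoin a free variable $t$ of cohomological degree two and divide by graded commutators, obtaining the \emph{extended noncommutative de Rham complex}
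\[
\DR_t(A) := \bigl(\Omega^*(A)\langle t\rangle\bigr)_{\cyc}.
\]
Its differential is $\partial+i_\Delta+d$, where $i_\Delta$ is the derivation that kills $A$ and $t$ and sends $da$ to $at-ta$ (up to a choice of sign for $t$). The \emph{Hodge degree} of a word is the total number of letters $da$ and $t$ in it. Write $\hDR(A)$ for the completion with respect to this degree, and $F^r\hDR(A)$ for its part of Hodge degree at least $r$. Let $CN$ and $CP$ denote the negative and periodic cyclic complexes. The following is \cite[Theorem 1.1]{Yeu}.

\begin{thm}[Yeung]\label{thm:intro}
Let $Q\to A$ be a cofibrant replacement. Then
\[
\cone\bigl[\hDR(k)\to\hDR(Q)\bigr]
\qquad\text{and}\qquad
\cone\bigl[CP(k)\to CP(A)\bigr]
\]
are connected by a zig-zag of quasi-isomorphisms. So are $F^r\hDR(Q)$ and $CN(A)[-2r]$, for every $r\geq 1$.
\end{thm}

We give a shorter proof of this theorem and of its general form in \cite[\S4]{Yeu}, which concerns unbounded dg categories over a commutative $\bQ$-algebra and asks only for almost cofibrancy in the second assertion (see Theorem \ref{thm:main}).

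The proof rests on one observation. Let $\sigma$ be the derivation that kills $\Omega^*(A)$ and sends $t$ to $1$. It commutes with $\partial$ and $d$, and also with $i_\Delta$, since $\sigma(at-ta)=0$. The part of Hodge degree one is the $X$-complex, a small model for Hochschild chains whose Connes operator is $d\sigma$. So $\sigma^{n-1}$ maps Hodge degree $n$ to the $X$-complex, and the identity
\[
\sigma^{n}\circ d=(d\sigma)\circ\sigma^{n-1}
\]
says that these maps turn the de Rham differential into the Connes operator. They are quasi-isomorphisms because, before commutators are killed, they are maps between projective bimodule resolutions of the algebra.

The proof in \cite{Yeu} passes through a diagram with five rows. It builds an auxiliary graded mixed complex out of tensor powers of the short bimodule resolution, constructs an explicit homotopy from cyclic rotation to the identity, compares mixed structures by a calculation on words, and rescales by factorials. The operator $\sigma$ replaces these four steps (Lemma \ref{lem:comm} and Proposition \ref{prop:key}). In Hodge degree zero, \cite{Yeu} follows \cite{BKR13} in using the Connes complex and the homotopy invariance of the commutator quotient, proved with path objects. We need neither, since the $X$-complex is already at hand. What remains is a zig-zag of two explicit maps. No result of \cite{Yeu} is assumed, and neither is the Feigin--Tsygan theorem.

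\begin{rem}
Much of the setting is borrowed. The description of $\DR_t$ by the short resolution, and the plan of comparing graded mixed complexes through the $X$-complex, are taken from \cite{Yeu}. The $X$-complex and its comparison with Hochschild chains are due to Quillen and Cuntz \cite{Qui89,CQ95b}. Section \ref{sec:FT} is classical in substance: it derives the theorem of Feigin and Tsygan \cite{FT85} from the usual computation for tensor algebras \cite[\S3.1]{Lod98}. Our contribution is the use of $\sigma$ to carry out the comparison in positive Hodge degrees.
\end{rem}

\begin{rem}
Ginzburg and Schedler \cite{GS16} relate $\DR_t$ to cyclic homology without taking resolutions, using harmonic decomposition and a map they call the Tsygan map. Tsygan \cite{Tsy} surveys the subject, including Yeung's work, and reproves a comparison theorem of theirs. Pridham \cite{Pri} gives a related interpretation of Calabi--Yau structures as bisymplectic forms on an adjoint quotient. We have not compared our argument with these works in detail, and we claim no priority for the operator $\sigma$ itself.
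\end{rem}

\section{The Feigin--Tsygan theorem via the $X$-complex}\label{sec:FT}

From now on $k$ is a commutative $\bQ$-algebra. Complexes are homologically graded and may be unbounded. All dg categories have a fixed object set $\scO$, and all dg functors are the identity on $\scO$. The initial such dg category is $k\scO$. Dg algebras are the case where $\scO$ is a point. For a functor $\Theta$ from dg categories to complexes, put
\[
\overline{\Theta}(\cA):=\cone[\Theta(k\scO)\to\Theta(\cA)].
\]
A natural map $\Theta\to\Xi$ is a \emph{reduced quasi-isomorphism} at $\cA$ if $\overline\Theta(\cA)\to\overline\Xi(\cA)$ is a quasi-isomorphism.

Let $\cA$ be a dg category with differential $\partial$. For a bimodule $M$, let $M_\natural$ be the quotient of $\bigoplus_x M(x,x)$ by the graded commutators $[a,m]$ with $a$ in $\cA$. A dg module $P$ is \emph{h-projective} if $\Hom(P,N)$ is acyclic for every acyclic $N$. We use the following standard facts (see \cite[\S3]{Kel94}).
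\begin{itemize}
\item Cofibrant modules, that is, retracts of cellular ones, are h-projective.
\item A module is h-projective if it has an exhaustive filtration $0=P_{-1}\subset P_0\subset\cdots$ that splits as graded modules and has h-projective quotients.
\item A quasi-isomorphism of h-projective modules is a homotopy equivalence. For bimodules, it therefore stays one after applying $(-)_\natural$.
\end{itemize}

Let $\cR=\bigoplus_{n\geq0}\cA\otimes_\scO\cA[1]^{\otimes_\scO n}\otimes_\scO\cA$ be the bar resolution of $\cA$; we call $n$ the \emph{bar length}. Then $C=C(\cA):=\cR_\natural$ is the Hochschild complex, with differential $b$ and Connes operator $B$ \cite[\S2.1]{Lod98}. The operator $B$ raises bar length by one, and on length zero it is $Ba=1[a]\pm a[1]$. For a mixed complex $M$ and a variable $u$ of degree $-2$, set
\[
CN(M)=\prod_{j\geq0}Mu^j,\qquad
CP(M)=\bigoplus_{j\leq0}Mu^j\oplus\prod_{j\geq1}Mu^j,\qquad
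CC(M)=\bigoplus_{j\leq0}Mu^j .
\]
The differential is $b+uB$, with $CC(M)$ regarded as a quotient of $CP(M)$. The functor $CC$ preserves quasi-isomorphisms, as one sees from the exhaustive filtration by the subcomplexes $\bigoplus_{-m\leq j\leq0}Mu^j$. We write $CC(\cA)$ for $CC(C(\cA))$, and likewise for $CN$ and $CP$.

The bimodule $\Omega^1(\cA)$ is the target of the universal derivation of $\cA$. It fits into the exact sequence \cite[\S2]{CQ95a}
\begin{equation}\label{eq:ses}
0\to\Omega^1(\cA)\to\cA\otimes_\scO\cA\to\cA\to0 .
\end{equation}
The \emph{short resolution} $\cS$ is the cone of the first map. Explicitly, $\cS$ is generated as a graded bimodule by elements $E_x\in\cS(x,x)$ of degree $0$ and elements $Da$ of degree $|a|+1$, linear in $a$, subject to
\begin{equation}\label{eq:leibniz}
D(aa')=(Da)a'+(-1)^{|a|}a\,Da'.
\end{equation}
We usually omit the subscript of $E$. The differential $b$ and the augmentation $\eps:\cS\to\cA$ are
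\[
bE=0,\qquad b(Da)=aE-Ea-D\partial a,\qquad \eps(E_x)=1_x,\qquad \eps(Da)=0 .
\]
The maps $a\mapsto a\otimes1$ and $a\mapsto1\otimes a$ split \eqref{eq:ses} as a sequence of left and of right dg modules, respectively. Hence
\begin{equation}\label{eq:onesided}
\eps\text{ is a homotopy equivalence of left modules, and also of right modules.}
\end{equation}

The \emph{$X$-complex} is $X=X(\cA):=\cS_\natural$. The maps $\eps$ and $D$ induce
\[
X\xrightarrow{\ \eps\ }\cA_\natural\xrightarrow{\ D\ }X ,
\]
with $\eps D=0$. Also $bD+D\partial=0$, because $aE=Ea$ in $X$. Thus $(X,b,D\eps)$ is a mixed complex. Dividing $\cR$ by the chains of bar length at least two and their boundaries gives a map of resolutions
\[
p:\cR\to\cS,\qquad a[\,]a'\mapsto aEa',\qquad a[a']a''\mapsto a(Da')a''.
\]

\begin{defn}[\cite{Yeu}]
The dg category $\cA$ is \emph{almost cofibrant} if every complex $\cA(x,y)$ is cofibrant and $\Omega^1(\cA)$ is a cofibrant bimodule.
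\end{defn}

\begin{lem}\label{lem:p}
The induced map $p:(C,b,B)\to(X,b,D\eps)$ is a map of mixed complexes. If $\cA$ is almost cofibrant, then $\cS$ is h-projective and this map is a quasi-isomorphism.
\end{lem}

\begin{proof}
Both $pB$ and $D\eps p$ vanish in positive bar length. Both send a chain $a$ of length zero to $Da$, since $D1=0$.

Let $\cA$ be almost cofibrant. Then $\cS$ is h-projective, being the cone of a map of h-projective bimodules. So is $\cR$: the quotients of its filtration by bar length have the form $\cA\otimes_\scO W\otimes_\scO\cA$, with every $W(x,y)$ a cofibrant complex. Hence the quasi-isomorphism $p:\cR\to\cS$ stays one after applying $(-)_\natural$.
\end{proof}

Call $\cA$ \emph{semi-free} if its underlying graded category is free on a well-ordered set of arrows $v$, and each $\partial v$ is a linear combination of paths in earlier arrows. The cofibrant dg categories are the retracts of semi-free ones.\footnote{This also holds for the model structure of \cite{Tab05}, where objects may vary: a surjective semi-free resolution with the same objects is a trivial fibration, so it has a section when its target is cofibrant.}
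For semi-free $\cA$, choose by transfinite recursion an integer \emph{height} $h(v)\geq1$ for each generator, larger than the heights of the finitely many paths occurring in $\partial v$. Here the height of a path is the sum of the heights of its arrows. Then $\partial$ strictly lowers height.

It follows that each $\cA(x,y)$ is a cellular complex. The bimodule $\Omega^1(\cA)[1]$ is cellular too, with basis the elements $Dv$. If $\cA$ is a retract of a semi-free $\cA'$, then $\Omega^1(\cA)$ is a retract of $\cA\otimes_{\cA'}\Omega^1(\cA')\otimes_{\cA'}\cA$. So cofibrant dg categories are almost cofibrant.

\begin{thm}[Feigin--Tsygan]\label{thm:FT}
If $\cA$ is cofibrant, then
\[
\phi:CC(\cA)\to\cA_\natural,\qquad \textstyle\sum_j c_ju^j\mapsto\eps p(c_0),
\]
is a reduced quasi-isomorphism.
\end{thm}

\begin{proof}
A retract of a quasi-isomorphism is a quasi-isomorphism, so we may assume that $\cA$ is semi-free. Let $K(\cA)$ be the cone of the chain map
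\[
CC(X(\cA))\to\cA_\natural,\qquad \textstyle\sum_j\xi_ju^j\mapsto\eps(\xi_0).
\]
By Lemma \ref{lem:p} for $\cA$ and for $k\scO$, it suffices to show that $K(k\scO)\to K(\cA)$ is a quasi-isomorphism.

Grade $K(\cA)$ by height, with $h(Dv)=h(v)$ and $h(E)=0$. The part of height zero is $K(k\scO)$. The terms of the differential coming from $\partial$ lower height, and the other terms preserve it. So height defines an exhaustive increasing filtration of $K(\cA)/K(k\scO)$ that starts at zero, and passing to the associated graded complex sets $\partial=0$. It is therefore enough to prove that $K(\cA)/K(k\scO)$ is acyclic when $\partial=0$.

In that case this complex is a direct sum over the path length $m\geq1$. Let $L$ be the free graded $k$-module on the closed paths $v_1\cdots v_m$. Let $\tau$ move the last arrow to the front with the Koszul sign, and put $N=1+\tau+\dots+\tau^{m-1}$. The length $m$ part of $\cA_\natural$ is $L/(1-\tau)L$. That of $X$ consists of two copies of $L$, embedded by
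\[
w\mapsto wE\qquad\text{and}\qquad av\mapsto(-1)^{|a|}a\,Dv ,
\]
where $v$ is the last arrow of the closed path $av$. In $X$ we have
\[
b\bigl((-1)^{|a|}a\,Dv\bigr)=avE-aEv=\bigl((1-\tau)(av)\bigr)E .
\]
Next, expand $D\eps(wE)=Dw$ by \eqref{eq:leibniz}. There is one term for each way of writing $w=avc$ with $v$ an arrow, namely
\[
(-1)^{|a|}a(Dv)c=(-1)^{|c||av|}\cdot(-1)^{|ca|}ca\,Dv .
\]
These terms correspond to the $m$ signed rotations of $w$, so $D\eps$ acts as $N$. Up to shifts and signs, the length $m$ part of $K(\cA)$ is thus
\[
\cdots\xrightarrow{\ N\ }L\xrightarrow{1-\tau}L\xrightarrow{\ N\ }L\xrightarrow{1-\tau}L\longrightarrow L/(1-\tau)L\longrightarrow0 .
\]
This is exact, since $\tau^m=1$ and $m$ is invertible in $k$.
\end{proof}

\section{The extended de Rham complex and its periodicity operator}

Let $T=\bigoplus_{n\geq0}T^n$ be the tensor category of $\cS$ over $\cA$, so that $T^n=\cS^{\otimes_\cA n}$. As a graded category, $T$ is obtained from $\cA$ by adjoining the $E_x$ and the $Da$, subject to linearity and \eqref{eq:leibniz}. It carries three derivations, of degrees $-1$, $1$ and $0$:
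\[
\begin{array}{c|ccc}
 & a & Da & E_x\\ \hline
b & \partial a & aE-Ea-D\partial a & 0\\
D & Da & 0 & 0\\
\sigma & 0 & 0 & 1_x
\end{array}
\]
The first is the differential of the tensor category. The second respects composition in $\cA$ by \eqref{eq:leibniz}, and it respects \eqref{eq:leibniz} because it kills both sides. The third is the derivation extending the bimodule map $\eps:\cS\to\cA$.

\begin{lem}\label{lem:comm}
For $\xi$ in $T$ we have $(bD+Db)\xi=\xi E-E\xi$. Moreover,
\[
D^2=0,\qquad \sigma D=D\sigma,\qquad \sigma b=b\sigma .
\]
\end{lem}

\begin{proof}
Each identity compares two derivations, so it can be read off from the table on generators. For the last one, note that $\sigma(aE-Ea)=a-a=0$.
\end{proof}

Let $\scX^{(n)}=\scX^{(n)}(\cA)$ be the image of $\bigoplus_xT^n(x,x)$ in the quotient of $\bigoplus_xT(x,x)$ by all graded commutators. Then $\scX^{(0)}=\cA_\natural$ and $\scX^{(1)}=X$. For $n\geq1$, since $\cA$ and $\cS$ generate $T$, the projection
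\[
\pi:(T^n)_\natural\to\scX^{(n)}
\]
is the quotient by the action of $\bZ/n$ that rotates the $n$ factors $\cS$. Derivations preserve the span of commutators, so we obtain
\[
b:\scX^{(n)}\to\scX^{(n)},\qquad D:\scX^{(n)}\to\scX^{(n+1)},\qquad \sigma:\scX^{(n+1)}\to\scX^{(n)} .
\]
Here $b$ and $D$ anticommute, $\sigma$ commutes with both, and $\sigma=\eps$ on $\scX^{(1)}$.

\begin{defn}
An \emph{$\bN$-graded mixed complex} $M$ consists of complexes $(M^{(n)},b)$ for $n\geq0$ and maps $B:M^{(n)}\to M^{(n+1)}$ of degree one, with $B^2=0$ and $bB+Bb=0$. We put
\[
F^rM^{\tot}:=\Bigl(\prod_{n\geq r}M^{(n)}u^n,\ b+uB\Bigr),\qquad M^{\tot}:=F^0M^{\tot}.
\]
The \emph{Hodge completed extended noncommutative de Rham complex} $\scX^{\tot}(\cA)$ is the total complex of $(\scX^{(\bullet)},b,D)$.
\end{defn}

This is the definition in \cite{Yeu}, where our $Da$ is written $sDa$. For a dg algebra it gives $\hDR$ with its Hodge filtration, under the dictionary $t=uE$, $d=uD$ and $\partial+i_\Delta=b$.

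\begin{prop}\label{prop:key}
If $\cA$ is almost cofibrant, then $\sigma^{n-1}:\scX^{(n)}\to X$ is a quasi-isomorphism for every $n\geq1$.
\end{prop}

\begin{proof}
First, $\eps^{\otimes n}:T^n\to\cA$ is an h-projective bimodule resolution. For $n=1$ this is Lemma \ref{lem:p}. For the inductive step, \eqref{eq:onesided} shows that $\id\otimes\eps:T^n\otimes_\cA\cS\to T^n$ is a quasi-isomorphism. It also shows that the bimodule $\Hom_\cA(\cS,N)$ of right module maps is acyclic for every acyclic bimodule $N$. Hence the complex of bimodule maps
\[
\Hom(T^n\otimes_\cA\cS,N)=\Hom(T^n,\Hom_\cA(\cS,N))
\]
is acyclic, and $T^{n+1}$ is h-projective.

Now $\sigma$ kills $\cA$ and commutes with $b$, so $\sigma^{n-1}:T^n\to\cS$ is a map of dg bimodules. By the Leibniz rule,
\[
\eps\circ\sigma^{n-1}=\sigma^n=n!\,\eps^{\otimes n}\qquad\text{on }T^n .
\]
Thus $\sigma^{n-1}$ is a quasi-isomorphism of h-projective bimodules. Applying $(-)_\natural$, we find that the composite
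\[
(T^n)_\natural\xrightarrow{\ \pi\ }\scX^{(n)}\xrightarrow{\ \sigma^{n-1}\ }X
\]
is a quasi-isomorphism. In particular $\pi$ is injective on homology. It is also surjective on homology, because averaging over $\bZ/n$ gives it a section. So $\pi$ is a quasi-isomorphism, and therefore so is the second map.
\end{proof}

\section{The comparison in all Hodge degrees}

Define $\overline B:CC(\cA)\to C$ by $\overline B(\sum_jc_ju^j)=Bc_0$.

\begin{thm}\label{thm:diagram}
The following is a natural diagram of $\bN$-graded mixed complexes:
\begin{equation}\label{eq:diagram}
\begin{tikzcd}
CC(\cA)\ar[r,"\overline B"]\ar[d,"\phi"'] & C\ar[r,"B"]\ar[d,"p"'] & C\ar[r,"B"]\ar[d,"p"'] & C\ar[r,"B"]\ar[d,"p"'] & \cdots\\
\cA_\natural\ar[r,"D"] & X\ar[r,"D\eps"] & X\ar[r,"D\eps"] & X\ar[r,"D\eps"] & \cdots\\
\scX^{(0)}\ar[r,"D"]\ar[u,equal] & \scX^{(1)}\ar[r,"D"]\ar[u,equal] & \scX^{(2)}\ar[r,"D"]\ar[u,"\sigma"] & \scX^{(3)}\ar[r,"D"]\ar[u,"\sigma^2"] & \cdots
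\end{tikzcd}
\end{equation}
If $\cA$ is almost cofibrant, all vertical maps other than $\phi$ are quasi-isomorphisms. If $\cA$ is cofibrant, all vertical maps are reduced quasi-isomorphisms.
\end{thm}

\begin{proof}
The upper squares commute because $pB=D\eps p$, by Lemma \ref{lem:p}. The first lower square commutes trivially. The other lower squares commute because, on $\scX^{(n)}$ with $n\geq1$,
\[
\sigma^nD=D\sigma^n=(D\eps)\,\sigma^{n-1}.
\]
The almost cofibrant case is Lemma \ref{lem:p} together with Proposition \ref{prop:key}. The cofibrant case follows by applying these to both $\cA$ and $k\scO$, and using Theorem \ref{thm:FT} for $\phi$.
\end{proof}

\begin{lem}\label{lem:tot}
A map of $\bN$-graded mixed complexes that is a quasi-isomorphism on the terms with $n\geq r$ induces a quasi-isomorphism on $F^r(-)^{\tot}$.
\end{lem}

\begin{proof}
Passing to the cone, suppose that $M^{(n)}$ is acyclic for $n\geq r$, and let $z=\sum_{n\geq r}z_nu^n$ be a cycle. Starting with $y_{r-1}=0$, solve $by_n=z_n-By_{n-1}$ successively; at each stage the right side is a $b$-cycle. Then $z=(b+uB)\sum_{n\geq r}y_nu^n$.
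\end{proof}

\begin{thm}\label{thm:main}
Let $\cA$ be a small dg category over a commutative $\bQ$-algebra, and let $Y$ be the middle row of \eqref{eq:diagram}.
\begin{enumerate}
\item If $\cA$ is cofibrant, there are natural quasi-isomorphisms
\[
\overline{CP}(\cA)\longrightarrow\overline{Y^{\tot}}(\cA)\longleftarrow\overline{\scX^{\tot}}(\cA).
\]
\item If $\cA$ is almost cofibrant and $r\geq1$, there are natural quasi-isomorphisms
\[
CN(\cA)[-2r]\longrightarrow F^rY^{\tot}(\cA)\longleftarrow F^r\scX^{\tot}(\cA).
\]
\end{enumerate}
\end{thm}

\begin{proof}
The total complex of the top row of \eqref{eq:diagram} is $CP(\cA)$. For $r\geq1$, its subcomplex $F^r$ is $CN(\cA)u^r=CN(\cA)[-2r]$. So (2) follows from Theorem \ref{thm:diagram} and Lemma \ref{lem:tot}. For (1), replace each entry of \eqref{eq:diagram} by its reduced version, and apply the same two results with $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:intro}]
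Over a field, $C(Q)\to C(A)$ is a quasi-isomorphism, by the K\"unneth formula and the filtration by bar length. Hence so is $CC(Q)\to CC(A)$. Lemma \ref{lem:tot}, applied to the top row of \eqref{eq:diagram}, gives the same for $CN$ and $CP$. Now apply Theorem \ref{thm:main} to $Q$.
\end{proof}

\begin{rem}
The maps in Theorem \ref{thm:main}(1) preserve the Hodge filtrations and are quasi-isomorphisms on each graded piece. They therefore also identify the two exact triangles
\[
\overline{CN}(\cA)[-2]\to\overline{CP}(\cA)\to\overline{CC}(\cA)
\qquad\text{and}\qquad
F^1\overline{\scX^{\tot}}(\cA)\to\overline{\scX^{\tot}}(\cA)\to\overline{\cA_\natural},
\]
as in the closing remark of \cite{Yeu}.
\end{rem}

\begin{rem}
In Hodge degree $n\geq1$, the comparison of \cite{Yeu} is the zig-zag formed by $\pi/n!$ and $(\id\otimes\eps^{\otimes(n-1)})_\natural$. The bimodule maps $\sigma^{n-1}/n!$ and $\id\otimes\eps^{\otimes(n-1)}$ from $T^n$ to $\cS$ both lift $\eps^{\otimes n}$, so they are homotopic when $\cA$ is almost cofibrant. The two proofs thus give the same isomorphism $\scX^{(n)}\simeq X$ in the derived category, and the factorials in \cite{Yeu} are those produced by differentiating $t^n$. The explicit homotopy of \cite{Yeu} shows in addition that $\pi$ is a quasi-isomorphism for arbitrary $\cA$, which the theorem does not require.
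\end{rem}

\end{document}
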